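# Eigenstate Topological Order from Local Integrals of Motion Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** All eigenstates of a fully many-body localized system are expected to share one topological order. Existing derivations assume that its local integrals of motion (LIOMs) are dressed Pauli stabilizers, or can be flipped by local operators. We prove the statement for spin systems in any dimension without either assumption. If exponentially localized LIOMs leave no local degree of freedom unresolved, then any two of their joint eigenspaces are exactly related by a local unitary, with bounds independent of system size. We further show that (i) the topological degeneracy divides the Hilbert space dimension, so that $\mathbb Z_3$ toric code order on a torus cannot be fully localized in any spin-1/2 system; (ii) non-Abelian fusion spaces are excluded; and (iii) nearly commuting sets of LIOMs are equivalent under a single local unitary. By (iii), the dressed-stabilizer form is forced for weak, localization-preserving perturbations of stabilizer models without short-range resonances.

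## I. Introduction

A fully many-body localized (FMBL) system has an extensive set of commuting, exponentially localized conserved operators, its local integrals of motion (LIOMs) [1,2]. Localization has been proved for certain spin chains, in most cases under an assumption on level statistics [3]. In higher dimensions the LIOM description may hold only over long but finite times [4]. Since FMBL eigenstates resemble gapped ground states, they can be topologically ordered at any energy [5–7].

Wahl and Béri [8] gave this idea a precise form. They took the LIOMs to be local-unitary transforms of Pauli stabilizers and deduced that all eigenstates have the same topological order. They also showed that nonlocal integrals of motion are needed on nontrivial manifolds, and argued that the order is robust. Their ansatz underlies later numerical work [9].

Other structural results make comparable assumptions. Haah, Fidkowski and Hastings [10] and Long and Else [11] treat LIOMs that can each be flipped by a local operator, which excludes anyons. Polo Ojito and Prodan [12] analyze the commuting algebras of the Abelian Kitaev models. Potter and Vasseur [13] argued on physical grounds that non-Abelian anyons obstruct localization.

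Localization itself supplies only the conserved operators. It supplies neither a Pauli structure nor operators that flip them. The results above therefore leave open whether some other set of LIOMs could have eigenstates of different orders, or could realize an order that stabilizers cannot. Our goals are (i) to prove the equivalence of all eigenstates from the LIOMs alone, (ii) to derive from it obstructions valid for every set of LIOMs, and (iii) to find conditions under which the ansatz of Ref. [8] is a theorem.

## II. Stabilizer FMBL

In Ref. [8] the LIOMs are $T_i=\tilde US_i\tilde U^\dagger$, with $S_i$ local Pauli stabilizers and $\tilde U$ a local unitary. Any two joint eigenspaces of the $S_i$ differ by a Pauli string, so the dressed string relates the corresponding eigenspaces of the $T_i$. We shall need a replacement for this string. First we fix the notation.

The lattice $\Lambda$ has $N$ sites, each of Hilbert space dimension at most $q$. It carries a metric $|x-y|$ in which distinct sites are at least 1 apart. We assume that, for $r\ge b\ge1$, a closed ball $B(x,r)$ contains at most $(\kappa r/b)^d$ sites that are pairwise at least $b$ apart. Here $d,\kappa\ge1$. This covers $d$-dimensional lattices with open or periodic boundaries. We allow up to $m$ LIOMs per site. The symbols $C,c$ denote positive constants that depend only on $d,\kappa,q,m$ and may change between occurrences.

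Summing over shells gives, for $\mu\ge1$ and $a\ge0$,

$$\sum_{y:\,|y-x|\ge a}e^{-|y-x|/\mu}\le C\mu^de^{-a/2\mu}.\tag{1}$$

An *$\ell$-net* is a maximal set of sites $z_a$ that are pairwise at least $\ell$ apart. The balls $B(z_a,\ell)$ cover $\Lambda$. Greedy coloring with $\nu=\lceil(10\kappa)^d\rceil$ colors puts centers of equal color more than $10\ell$ apart.

The *tail* $\delta_{x,r}(A)$ of an operator $A$ is the supremum of $\|[A,O]\|$ over $\|O\|\le1$ supported outside $B(x,r)$. Averaging $A$ over the unitaries outside the ball gives its *truncation*. The truncation is supported in the ball, has norm at most $\|A\|$, and lies within $\delta_{x,r}(A)$ of $A$. Hence, if $\|A\|,\|A'\|\le2$ and $2r<|x-y|$,

$$\|[A,A']\|\le4\delta_{x,r}(A)+4\delta_{y,r}(A').\tag{2}$$

Tails obey the Leibniz inequality. For Hermitian $J$ and $F(y)=\int\hat F(k)e^{iky}dk$, the bound $\|[e^{ikJ},O]\|\le|k|\,\|[J,O]\|$ gives

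$$\delta_{x,r}(F(J))\le\delta_{x,r}(J)\int|k\hat F(k)|\,dk.\tag{3}$$

We call $A$ *$\xi$-localized at $x$* if $\|A\|\le1$ and $\delta_{x,r}(A)\le4e^{-r/\xi}$ for all $r\ge0$. The prefactor 4 is no restriction. Since $\delta_{x,r}(A)\le2$, a bound $A_0e^{-r/\mu}$ with $A_0\ge4$ implies localization with $\xi=\mu\log_2A_0$.

A *local unitary of scale $\zeta$* is an evolution for time at most $\zeta$ under $\sum_xh_x(\tau)$, with each $h_x(\tau)$ being $\zeta$-localized at $x$. States related in this way, with $\zeta$ independent of $N$, have the same topological order [14,15].

## III. General FMBL phases

**Definition 1.** *A LIOM set of length $\xi\ge2$ is a family of commuting operators $T_i=T_i^\dagger$ with $T_i^2=1$, each $\xi$-localized at a site $x_i$. A sign string $s$ is a label if $\Pi_s=\prod_i(1+s_iT_i)/2$ is nonzero. The range of $\Pi_s$ is a multiplet, and $\omega_s(O)=\mathrm{tr}(\Pi_sO)/\mathrm{tr}\,\Pi_s$.*

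The $T_i$ may satisfy arbitrary relations. A LIOM with more eigenvalues is represented by the operators $1-2P$, where $P$ runs over its spectral projectors.

**Definition 2.** *A LIOM set is locally complete if, for some $L_*\ge C_0\,\xi[\xi\ln(\xi N)]^d$,*

$$\|\Pi_sO\Pi_s-\omega_s(O)\Pi_s\|\le e^{-L_*/\xi}\|O\|\tag{4}$$

*for all labels $s$ and all $O$ supported in a ball of radius $L_*$. A Hamiltonian is FMBL if it commutes with such a set.*

Here $C_0$ is a large constant, fixed after all the others. Equation (4) is the usual local indistinguishability condition [16], imposed on each multiplet separately. It assumes no relation between different multiplets. It holds trivially for a *complete* set, whose multiplets are single eigenstates. On a torus it allows the degeneracy of the toric code or the X-cube model.

### A. Equivalence of all multiplets

We begin with LIOMs that have no tails, where the idea is simplest.

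**Statement 1.** *Let each $T_i$ be supported in $B(x_i,r)$, with $r\ge1$. Suppose $\Pi_sO\Pi_s\propto\Pi_s$ for all $s$ and all $O$ supported in a ball of radius $3r$. Then any multiplet is mapped onto any other by a circuit of depth $\nu$ whose gates have radius $3r$.*

*Proof.* Take an $r$-net and partition $\Lambda$ into cells $X_a\subset B(z_a,r)$. Products $\bigotimes_aO_a$ over the cells span all operators. So, given labels $s$ and $t$, some product $O$ has $\Pi_tO\Pi_s\ne0$.

Group its factors by color, $O=O^{(\nu)}\cdots O^{(1)}$, and insert $1=\sum_u\Pi_u$ between the groups. At least one term is nonzero. Hence there are labels $s=u_0,\dots,u_\nu=t$ with $\Pi_{u_p}O^{(p)}\Pi_{u_{p-1}}\ne0$ for every $p$. Fix $p$, and write $u=u_{p-1}$ and $v=u_p$.

For a cell $a$ of color $p$, let $\Pi_u^a$ be the product of the factors $(1+u_iT_i)/2$ for which $B(x_i,r)$ meets $X_a$. Set $K_a=\Pi_v^aO_a\Pi_u^a$. These operators act in the disjoint balls $B(z_a,3r)$. All remaining LIOMs commute with $O^{(p)}$, so $u$ and $v$ agree on them, and

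$$\Pi_vO^{(p)}\Pi_u=\Big(\bigotimes_aK_a\Big)\Pi_u .$$

Each $K_a^\dagger K_a$ commutes with every $T_i$. By hypothesis it therefore acts on the multiplet $u$ as a scalar $c_a$. Write $K_a=V_a|K_a|$ with $V_a$ unitary on $B(z_a,3r)$. Then

$$0\ne\Pi_vO^{(p)}\Pi_u=\Big(\prod_a\sqrt{c_a}\Big)\Big(\bigotimes_aV_a\Big)\Pi_u .$$

Thus one layer of gates maps the multiplet $u$ into the multiplet $v$. The same argument for $O^{(p)\dagger}$ shows that their dimensions agree. ∎

With tails this argument fails, because a nonzero matrix element may be far smaller than the error made in truncating the LIOMs. Our main result is that the conclusion survives, with no error term.

**Statement 2.** *For any two labels $s,t$ of a locally complete LIOM set, $\Pi_t=U\Pi_sU^\dagger$ for a local unitary $U$ of scale $\zeta\le C\xi^d(\xi\ln\xi)^{d^2}$. In particular, all eigenstates of a complete set have the same topological order.*

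Since $\zeta$ is polynomial in $\xi$, rare regions that raise $\xi$ to a power of $\ln N$ leave $\zeta$ a power of $\ln N$. Stretched-exponential tails are covered by using the metric $|x-y|^\beta$, which replaces $d$ by $d/\beta$.

*Proof.* We first connect $s$ to $t$ by gates of polylogarithmic size. We then repeatedly reroute the connection, halving the gate size each time. No error accumulates, because every intermediate space is exactly a multiplet.

Put $\lambda=8\xi$, $E_i(O)=(O+T_iOT_i)/2$ and $E=\prod_iE_i$. Let $O$ be $\xi$-localized at $x$. Let $J$ be any average of operators $\pm TOT$, with $T$ a product of LIOMs. Then

$$\delta_{x,r}(J)\le C\xi^de^{-r/\lambda}.\tag{5}$$

Indeed, Eq. (2) gives $\|[T_i,O]\|\le Ce^{-|x_i-x|/2\xi}$. By Eq. (1), dropping the factors of $T$ with $|x_i-x|>r/2$ changes $TOT$ by at most $C\xi^de^{-r/\lambda}$. Each remaining factor has $\delta_{x,r}(T_i)\le4e^{-r/4\xi}e^{-|x_i-x|/2\xi}$. Summing these with the Leibniz inequality proves Eq. (5).

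We use a parameter $w$ with $w_0\le w\le C[\xi\ln(\xi N)]^d$. We take $w_0=C\ln\xi$ so large that each of the finitely many polynomials in $\xi$ and $w$ arising below is at most $e^w$.

*Step 1: Moves and their gates.* A *$w$-move at $x$* is a pair of distinct labels $u,v$ with $\|\Pi_vO\Pi_u\|\ge e^{-w}$ for some Hermitian $O$ on the site $x$ with $\|O\|\le1$. This relation is symmetric.

Let $f$ be the set of indices at which $u$ and $v$ differ, and let a superscript $f$ denote flipping those signs. Define

$$J=\prod_{i\in f}(1-E_i)\prod_{i\notin f}E_i\,(O)=\sum_{u'}\Pi_{u'^f}\,O\,\Pi_{u'} .$$

The operator $J$ is Hermitian, has norm at most 1, and obeys Eq. (5). Its square commutes with all LIOMs. Truncating $J^2$ to radius $L_*$ and using Eq. (4) gives, for every label $u'$,

$$\|(J^2-\omega_{u'}(J^2))\Pi_{u'}\|\le C\xi^de^{-L_*/\lambda}\le e^{-2w}/8.\tag{6}$$

Call $J$ *active* at $u'$ if $\|J\Pi_{u'}\|^2\ge e^{-2w}/2$. In that case $u'^f$ is a label and $\|J\Pi_{u'^f}\|=\|J\Pi_{u'}\|$. By Eq. (6), $J^2\ge e^{-2w}/4$ on both multiplets.

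Choose a smooth, odd, compactly supported $F$ with $|F|\le\pi/2$ and $F=\pi/2$ on $[e^{-w}/2,1]$. Taking $F'$ to be a rescaled bump at the origin minus two fixed bumps gives $\int|k\hat F|\le Ce^w$. The *gate* of the move is $V=e^{ih}$ with $h=F(J)$. By Eqs. (3) and (5),

$$\|h\|\le2,\qquad\delta_{x,r}(h)\le e^{2w-r/\lambda}.\tag{7}$$

On the sum of the two multiplets $V=iJ|J|^{-1}$, which exchanges them. Hence

$$V\Pi_{u'}V^\dagger=\Pi_{u'^f}\quad\text{whenever $J$ is active at $u'$.}\tag{8}$$

A *$w$-path* is a sequence of successive $w$-moves, at sites $y_1,\dots,y_M$. Put $\rho=100\lambda w$, and call two moves *adjacent* if their sites are at most $\rho$ apart. A *chain* is a subsequence whose consecutive members are adjacent. The *depth* of the path is the length of its longest chain. We set $\chi(w)=\lceil(\kappa\rho)^d\rceil$ and $D(w)=2\nu\chi(w)$.

*Step 2: Shortcuts.* Let $X$ contain at most $n$ sites. Suppose the reduced density matrices of $\omega_u$ and $\omega_v$ on $\Lambda\setminus X$ differ by at most 1 in trace norm. We claim that for

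$$w\ge W(n):=C[\xi\ln(\xi n)]^d$$

there is a $w$-path from $u$ to $v$ of depth at most $2\chi(w)$, with all moves in $X$.

Let $\sigma$ be a clock-and-shift unitary at $x\in X$. Apply to it all $E_i$ with $|x_i-x|>R=C\xi\ln(\xi n)$. This changes it by at most $1/(20n)$. Next delete each remaining off-diagonal block $\Pi_{v'}\sigma\Pi_{u'}$ of norm below $2e^{-w}$.

The deleted blocks fall into at most $2^{m(\kappa R)^d}$ flip patterns. Blocks with the same pattern have orthogonal domains and orthogonal ranges. The deletion thus costs at most $2e^{-w}2^{m(\kappa R)^d}\le1/(20n)$. The result $\hat\sigma$ obeys $\|\hat\sigma-\sigma\|\le1/(10n)$. Splitting $\sigma$ into Hermitian and anti-Hermitian parts shows that each nonzero off-diagonal block of $\hat\sigma$ is a $w$-move.

Color the sites with $\chi(w)$ colors so that sites of equal color are more than $\rho$ apart. A *sweep* visits the sites of $X$ in a fixed order, sorted by color, and makes at most one move at each. Its depth is at most $\chi(w)$. Let $Q_u$ project onto the multiplets reachable from $u$ by a sweep.

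For any string $\sigma_X=\prod_{x\in X}\sigma_x$, the ordered product of the $\hat\sigma_x$ maps the multiplet $u$ into the range of $Q_u$. Therefore

$$\|(1-Q_u)\sigma_X\Pi_u\|\le\Big(1+\frac1{10n}\Big)^n-1<\frac18 .$$

Averaging over all strings turns $\omega_u$ into a state $\bar\omega_u$. It is the product of the maximally mixed state on $X$ with the reduced state outside $X$. We obtain $\bar\omega_u(Q_u)\ge63/64$, and likewise $\bar\omega_v(Q_v)\ge63/64$. The hypothesis gives $\bar\omega_v(Q_u)\ge63/64-1/2$.

Thus $\bar\omega_v(Q_u)+\bar\omega_v(Q_v)>1$, so $Q_u$ and $Q_v$ share a multiplet. A sweep from $u$ to that multiplet, followed by a reversed sweep to $v$, proves the claim.

*Step 3: Reordering.* Take a $w$-path starting at $s$, of depth at most $D=D(w)$. Write $f_j,J_j,h_j,V_j$ for the data of its $j$th move. Let $k\prec j$ mean that $k<j$ and a chain leads from $k$ to $j$. A set $I$ of moves is a *past set* if it contains all predecessors of its members. Let $s(I)$ be $s$ with all flips $f_j$, $j\in I$, applied.

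We claim that $s(I)$ is a label for each past set $I$, and that for each maximal element $j\in I$,

$$V_j\Pi_{s(I\setminus j)}V_j^\dagger=\Pi_{s(I)}.\tag{9}$$

We use induction on $\sum_{k\in I}2^k$, the empty set being trivial. Let $I^j=\{k:k\prec j\}$. Both $I\setminus j$ and $\{1,\dots,j-1\}$ are past sets containing $I^j$. Their elements outside $I^j$ are not adjacent to $j$.

Each of these two sets is reached from $I^j$ by adding its other elements in increasing order. Every intermediate set is a past set with a smaller sum than $I$, and the newly added element is maximal in it. So Eq. (9) applies to each addition. By Eqs. (2), (5) and (7), adding $k$ changes the expectation of $J_j^2$ by at most

$$\|[V_k,J_j^2]\|\le Ce^{2w-|y_k-y_j|/2\lambda}.$$

There are at most $D$ moves at any site, since they form a chain. By Eq. (1), the expectations of $J_j^2$ in $s(I\setminus j)$ and in $s(\{1,\dots,j-1\})$ differ by at most

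$$CD\lambda^de^{2w-\rho/4\lambda}\le e^{-22w}.$$

The second expectation is at least $7e^{-2w}/8$, by Eq. (6) and the definition of a move. Hence $J_j$ is active at $s(I\setminus j)$, and Eq. (8) completes the induction.

*Step 4: Halving the scale.* We claim that for $w\ge w_1:=C(\xi\ln\xi)^d$, with $w_1\ge2w_0$, a $w$-path of depth at most $D(w)$ can be replaced by a $(w/2)$-path of depth at most $D(w/2)$ with the same endpoints.

Put $\ell=\rho D(w)$, so that $k\prec j$ implies $|y_k-y_j|<\ell$. List an $\ell$-net $z_1,z_2,\dots$ sorted by color. Let $I_b$ be the smallest past set containing all moves in $\bigcup_{a\le b}B(z_a,\ell)$, and let $u_b=s(I_b)$. The labels $u_0,u_1,\dots$ run from the start of the path to its end.

The moves in $I_b\setminus I_{b-1}$ lie in $B(z_b,2\ell)$, so there are at most $D(w)(2\kappa\ell)^d\le e^w$ of them. By Eq. (9), their gates map $\Pi_{u_{b-1}}$ to $\Pi_{u_b}$. Truncate each generator to radius $\rho$. By Eq. (7), the product of these gates is then within $e^{-97w}$ of a unitary supported in $X_b=B(z_b,3\ell)$.

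Hence Step 2 applies to $u_{b-1}$, $u_b$ and $X_b$. Since $|X_b|$ is bounded by a polynomial in $\xi$ and $w$,

$$W(|X_b|)\le C[\xi\ln(\xi w)]^d\le w/2\qquad(w\ge w_1).$$

We can therefore join $u_{b-1}$ to $u_b$ by a $(w/2)$-path inside $X_b$, of depth at most $2\chi(w/2)$. Concatenate these paths. Regions $X_b$ of equal color are more than $4\ell$ apart, so a chain visits at most one region of each color. The new depth is at most $2\nu\chi(w/2)=D(w/2)$, as claimed.

Now apply Step 2 with $X=\Lambda$, for which its hypothesis holds automatically. This gives a path from $s$ to $t$ with $w=\max\{W(N),w_1\}$. Halve $w$ until $w<w_1$. Sort the moves of the final path by the length of the longest chain ending at them. By Eq. (9), $\Pi_s$ is mapped exactly to $\Pi_t$ by at most $D(w_1)$ layers of gates. Within a layer the gates are centered more than $\rho$ apart.

*Step 5: The generating Hamiltonian.* Gates in a layer need not commute exactly, so we finish with an estimate of Lieb–Robinson type. Let $a(A)$ be the vector with entries $a_y(A)=\sup\|[A,\sigma]\|$, taken over $\|\sigma\|\le1$ on the site $y$. Averaging over one site at a time shows that, for $A'$ supported on $Y$,

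$$\|[A,A']\|\le2\|A'\|\sum_{y\in Y}a_y(A).\tag{10}$$

Let $h$ be Hermitian with $\|h\|\le\beta$ and $\delta_{x,r}(h)\le\beta e^{-r/\mu}$, where $\mu\ge1$. Then, entrywise,

$$a(e^{ih}Ae^{-ih})\le(1+C\mu\beta\,\varphi\varphi^{T})\,a(A),\qquad\varphi(y)=e^{-|y-x|/2\mu}.\tag{11}$$

To see this, take $\sigma$ at $y$, and put $r_0=|y-x|$ and $A'=e^{-ih}\sigma e^{ih}-\sigma$. Then $\|A'\|\le2\beta e^{-r_0/\mu}$, and $\delta_{x,r}(A')\le2\beta e^{-r/\mu}$ for $r\ge r_0$. Differences of successive truncations give $A'=\sum_{n\ge0}A'_n$. Here $A'_n$ is supported in $B(x,r_0+n)$ and has norm at most $8\beta e^{-(r_0+n)/\mu}$. By Eq. (10), the coefficient of $a_z(A)$ in the bound on $\|[A,A']\|$ is at most $C\mu\beta e^{-\max(r_0,|z-x|)/\mu}$. This proves Eq. (11).

For one layer, the ordered product $\prod_je^{i\tau h_j}$, $0\le\tau\le1$, is generated by $\sum_j\tilde h_j(\tau)$, where $\tilde h_j$ is $h_j$ conjugated by the later factors. Apply Eq. (11) with $\beta=e^{2w}$ and $\mu=\lambda$. We have $a(h_j)\le e^{3w}\varphi_j$ and $\varphi_j^T\varphi_k\le e^{w-|y_j-y_k|/4\lambda}$. Expanding the product of matrices gives

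$$a_y(\tilde h_j)\le e^{3w}\sum_{n\ge0}\ \sum_{j=j_0<\dots<j_n}\varphi_{j_n}(y)\prod_{p=1}^ne^{4w-|y_{j_p}-y_{j_{p-1}}|/4\lambda}.$$

The separation of the centers implies $\sum_{k\ne j}e^{4w-|y_k-y_j|/8\lambda}\le e^{5w-\rho/16\lambda}\le1/2$. By the triangle inequality, $a_y(\tilde h_j)\le2e^{3w-|y-y_j|/8\lambda}$. Equations (1) and (10) then give $\delta_{y_j,r}(\tilde h_j)\le e^{4w-r/16\lambda}$.

So $\tilde h_j/2$ is $C\xi w_1$-localized, and the total evolution time is at most $2D(w_1)\le C(\xi w_1)^d$. This is the asserted scale. ∎

### B. Degeneracies

Unitarily related multiplets have equal dimension, and together they fill the Hilbert space. This gives:

**Statement 3.** *All multiplets of a locally complete LIOM set have the same dimension $g$, and $g$ divides the dimension of the Hilbert space.*

Thus if one multiplet is degenerate, nonlocal integrals of motion are needed throughout the spectrum. This extends the corresponding result of Ref. [8] to all locally complete sets.

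The next statement is a rigorous form of the argument of Potter and Vasseur [13]. It does not assume that the states containing anyons are eigenstates.

**Statement 4.** *Let $\psi$ lie in a multiplet of a LIOM set whose multiplets all have dimension $g$. Let $Y$ be a set of $k\ge1$ sites, and let $\ell\ge Ck\xi[\xi\ln(\xi N)]^d$. Let $P$ project onto a subspace with two properties:*

*(a) its states agree with $\psi$ on every ball of radius at most $\ell$ that avoids $Y$;*

*(b) $POP\propto P$ for every $O$ supported within distance $\ell$ of $Y$.*

*Then $\mathrm{tr}\,P\le2g$.*

*Proof.* Put $r_0=\xi\ln(16mN)$. Call $T_i$ *far* if $x_i$ is more than $r_0$ from $Y$, and *near* otherwise. Truncate a far LIOM to radius $r_0$ and use (a). In any state of the subspace, this LIOM differs from its value on $\psi$ with probability at most $1/(4mN)$. Let $P_{\rm far}$ project onto agreement of all far LIOMs with $\psi$. A union bound gives $\mathrm{tr}(PP_{\rm far})\ge\frac34\mathrm{tr}P$.

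There are $n_0\le mk(\kappa r_0)^d$ near LIOMs. Let $Q_u$ be their joint spectral projectors. Truncating each factor to radius $\ell-r_0$ and using (b) gives

$$PQ_uP\le(p_u+\eta)P,\qquad p_u=\frac{\mathrm{tr}(PQ_u)}{\mathrm{tr}P},\qquad\eta=4n_0e^{-(\ell-r_0)/\xi}.$$

The bound on $\ell$ ensures $2^{n_0}\eta\le1/2$. Each $Q_uP_{\rm far}$ is a projector of rank at most $g$, and $PQ_uP_{\rm far}P\le PQ_uP$. Hence

$$\tfrac34\mathrm{tr}P\le\sum_u\mathrm{tr}(PQ_uP_{\rm far})\le g\sum_u(p_u+\eta)\le\tfrac32g.\qquad∎$$

### C. Robustness

We now compare two LIOM sets, without assuming any correspondence between their members. The result is a local version of the principle that close operator algebras are unitarily conjugate [17]. The proof uses a Newton iteration in which commutativity makes the linearized equation solvable, an idea familiar from Moser's work [18].

**Statement 5.** *Let $\{T_i\}$ and $\{T'_j\}$ be locally complete sets of length $\xi$, both with $L_*\ge\mathrm{diam}(\Lambda)/\kappa$. Suppose that*

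$$\|[T_i,T_j']\|\le\epsilon_*:=(C\xi)^{-c}\quad\text{for all }i,j.$$

*Then a single unitary $U$ maps the multiplets of the first set bijectively onto those of the second. It is generated in unit time by $\sum_xh_x(\tau)$, with $\|h_x\|\le1$ and $\delta_{x,r}(h_x)\le\exp[-(r/(C\xi\ln\xi))^\alpha]$. Here $\alpha>0$ is an absolute constant.*

*Proof.* Let $x_j$ be the center of $T_j'$. Taking the geometric mean of the hypothesis and Eq. (2) gives $\|T_j'-E(T_j')\|\le C\xi^d\sqrt{\epsilon_*}$.

By Eq. (4), $Z_j=\sum_s\omega_s(T_j')\Pi_s$ is within $9e^{-L_*/\xi}$ of $E(T_j')$. Tails vanish for $r\ge\mathrm{diam}\,\Lambda$, so Eq. (5) and the bound on $L_*$ give $\delta_{x_j,r}(Z_j)\le C\xi^de^{-r/C\xi}$.

The spectrum of $Z_j$ lies near $\pm1$, so Eq. (3) applies to $S_j=\mathrm{sgn}\,Z_j$. The $S_j$ are functions of the $T_i$, and they form a LIOM set of length $\xi_0=C\xi\ln\xi$. Moreover $\|S_j-T_j'\|\le\epsilon_0$, where the choice of $\epsilon_*$ and $C_0$ makes $\epsilon_0$ smaller than any prescribed inverse polynomial in $\xi_0$.

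*One Newton step.* Suppose $\{S_j\}$ is a LIOM set of length $\xi_n\ge\xi$, and $\|S_j-T_j'\|\le\epsilon$, with $\epsilon$ below a suitable inverse polynomial in $\xi_n$. Within this step $\lambda=8\xi_n$, and the maps $E_j$ are built from the $S_j$. Put

$$b_j=T_j'S_j-1,\qquad E_{<j}=\prod_{i<j}E_i,\qquad G^0=\tfrac12\sum_jE_{<j}(b_j).$$

The product $(1+b_i)S_i(1+b_j)S_i=T_i'T_j'S_jS_i$ is symmetric in $i,j$, and equals 1 for $i=j$. Consequently $\|E_i(b_i)\|\le\epsilon^2$, and

$$r_{ij}=(1-E_i)b_j-(1-E_j)b_i$$

has norm at most $\epsilon^2$. Equation (2) also gives $\|r_{ij}\|\le Ce^{-|x_i-x_j|/2\xi_n}$. Using $\min(X,Y)\le X^{0.9}Y^{0.1}$, we find $\sum_j\|r_{ij}\|\le C\xi_n^d\epsilon^{1.8}$. Since $\sum_jE_{<j}(1-E_j)=1-E$,

$$G^0-S_iG^0S_i=b_i-E(b_i)+\sum_jE_{<j}(r_{ij}).$$

Let $G=\sum_jG_j$, with $G_j$ the anti-Hermitian part of $E_{<j}(b_j)/2$. Multiply the last equation by $S_i$ on the right and take Hermitian parts. This gives

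$$\|[G,S_i]-(T_i'-S_i)\|\le C\xi_n^d\epsilon^{1.8}.$$

Each double commutator $[G_k,[G_j,S_i]]$ has norm at most $\epsilon^2$. By Eqs. (2) and (5), its norm is also at most $C\xi_n^de^{-(|x_i-x_j|+|x_i-x_k|)/8\lambda}$. For this bound, use the inner commutator if $|x_i-x_j|\ge|x_i-x_k|/2$, and the Jacobi identity otherwise. The same interpolation gives $\|[G,[G,S_i]]\|\le C\xi_n^{3d}\epsilon^{1.8}$. By Taylor's formula, $\tilde S_i=e^GS_ie^{-G}$ satisfies

$$\|\tilde S_i-T_i'\|\le\epsilon^{3/2}.$$

Next we bound the tails of $\tilde S_i$. The geometric mean of $\delta_{x_j,r}(G_j)\le\epsilon$ and Eq. (5) gives

$$\delta_{x_j,r}(G_j)\le\epsilon^{1/3}e^{-r/2\lambda}.\tag{12}$$

Equation (11) and the Trotter formula give $a(\tilde S_i)\le e^\Gamma a(S_i)$, where $\Gamma$ is a nonnegative matrix with $\Gamma_{yz}\le C\lambda^{d+1}\epsilon^{1/3}e^{-|y-z|/8\lambda}$. The vector $v_y=e^{-|y-x_i|/16\lambda}$ obeys $\Gamma v\le v$ and $a(S_i)\le4v$. So $\delta_{x_i,r}(\tilde S_i)\le C\lambda^de^{-r/32\lambda}$.

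A further geometric mean with $\|\tilde S_i-T_i'\|\le\epsilon$ gives $\delta_{x_i,r}(\tilde S_i-T_i')\le e^{-r/64\lambda}$. Hence $\delta_{x_i,r}(\tilde S_i)\le5e^{-r/64\lambda}$, and $\{\tilde S_i\}$ is a LIOM set of length $1200\,\xi_n$.

*Iteration.* We iterate with $\xi_n=1200^n\xi_0$ and $\epsilon_n=\epsilon_0^{(3/2)^n}$. The smallness condition persists if $\epsilon_0$ is small enough. Since $\sum_n\epsilon_n<\infty$, the product of the rotations converges to a unitary $U$ with $US_jU^\dagger=T_j'$.

Run the $n$th rotation in time $2^{-n-1}$. By Eq. (12), the generator at each site then has norm at most 1 and tail at most

$$\exp[-(3/2)^n-r/16\xi_n]\le\exp[-(r/16\xi_0)^\alpha],\qquad\alpha=\frac{\ln(3/2)}{\ln1800}.$$

Every multiplet of $\{T_j'\}$ is the image under $U$ of a sum of multiplets of $\{T_i\}$. So the second set has no more labels than the first. The hypothesis is symmetric, so the two numbers agree and each sum has one term. ∎

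**Statement 6.** *Let $H$ commute with $\{T_i\}$, and let $H'=H+\eta\sum_xv_x$ commute with $\{T_j'\}$. Here $v_x$ is $\xi$-localized at $x$, and both sets are locally complete, of length $\xi$, with $L_*\ge\mathrm{diam}(\Lambda)/\kappa$. Suppose that whenever labels $s\ne t$ differ only within a ball of radius $R=C\xi\ln\xi$, the spectra of $H$ on the two multiplets lie in intervals at least $\gamma>0$ apart. If*

$$|\eta|\le\gamma\exp[-C(\xi\ln\xi)^d],$$

*then the conclusion of Statement 5 holds. In particular, $\{UT_iU^\dagger\}$ commutes with $H'$ and generates the same algebra as $\{T'_j\}$.*

*Proof.* By Eqs. (1) and (2), $\|[H,T_j']\|=\|[H-H',T_j']\|\le C\xi^d|\eta|$. Applying the $E_i$ with $|x_i-x_j|>R$ changes $T_j'$ by at most $\epsilon_*/4$.

A remaining off-diagonal block $X=\Pi_tT_j'\Pi_s$ obeys $[H,X]=\Pi_t[H,T_j']\Pi_s$. If $t$ has the higher energies, then $X=\int_0^\infty e^{-\tau H}[H,X]e^{\tau H}d\tau$. The other case follows by taking adjoints. So $\|X\|\le C\xi^d|\eta|/\gamma$.

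Summing over at most $2^{m(\kappa R)^d}$ flip patterns, as in Step 2, gives $\|T_j'-E(T_j')\|\le\epsilon_*/2$. Hence $\|[T_i,T_j']\|\le\epsilon_*$. ∎

The allowed perturbation strength is independent of $N$. Nothing is assumed about resonances on scales larger than $R$, or about continuity of the LIOMs.

## IV. Locally complete LIOMs: Examples

We work on a two-dimensional torus of large size $L$, with $\xi$ fixed and $L_*\propto L$.

One observation will be used repeatedly. Let $H_0$ be a finite-range commuting-projector Hamiltonian with $g_0$ zero-energy states that are indistinguishable on balls of radius $\propto L$. *If even one of these states lies in a multiplet of a locally complete set, then $g=g_0$.*

Indeed, by Eq. (4) every state of that multiplet has $H_0$-energy at most $CNe^{-L_*/\xi}<1$, so $g\le g_0$. Conversely, the union bound used for Statement 4 shows that every ground state has weight at least $3/4$ in the multiplet, so $g\ge g_0$. By Lieb–Robinson bounds [14], both estimates persist after dressing $H_0$ with a local unitary of fixed scale.

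### A. The $\mathbb Z_n$ toric code

This model has $g_0=n^2$ [19]. On a lattice of $q$-state spins, Statement 3 requires $n^2$ to divide $q^N$. So every prime factor of $n$ must divide $q$.

This condition is also sufficient for a locally complete set to exist. If it holds, $n$ divides $q^k$ for some $k$, and a block of $k$ spins factors as $\mathbb C^n\otimes\mathbb C^{q^k/n}$. The $\mathbb Z_n$ stabilizers on the first factors, together with basis projectors on the second, give a locally complete set.

For example, the $\mathbb Z_3$ toric code occurs as the ground space of a commuting spin-1/2 Hamiltonian: encode each qutrit in two qubits and penalize the fourth state. Yet none of its ground states, dressed or not, is a joint eigenvector of any locally complete set of spin-1/2 LIOMs, because 9 does not divide $2^N$. This order is Abelian and non-chiral, so the obstruction is distinct from those of Refs. [7,13]. It concerns localization of the whole spectrum, and does not exclude localization of most of it.

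### B. Non-Abelian models

Consider a non-Abelian quantum double or string-net model [19,20]. Place a fixed number of anyons of quantum dimension greater than 1 at mutual distances $\propto L$, with their types and local states fixed. Let $Y$ be a bounded neighborhood of their positions.

States in the resulting fusion space look like the ground state on small balls away from $Y$. Operators supported on disjoint discs around single anyons act on this space as scalars. These standard properties are conditions (a) and (b) of Statement 4. The dimension of the fusion space grows exponentially with the number of anyons, so it eventually exceeds $2g_0$. Hence no ground state of such a model is a joint eigenvector of a locally complete set.

### C. A switchable toric code

Local completeness cannot be dropped from Statements 1–3. Add a control qubit to each link of the toric code, and take the following LIOMs:

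- $\sigma^z$ of each control;
- $\sigma^z$ of each link qubit if its control is up, and the identity otherwise;
- each star or plaquette operator if all four of its controls are down, and the identity otherwise.

These operators commute and have finite range. With all controls up, the multiplets are single product states. With all controls down, they are fourfold degenerate toric code spaces. Equation (4) fails because an isolated down control leaves its link qubit unresolved.

By Statement 3, this cannot be repaired. No locally complete set has both a product state and a toric code state among its joint eigenvectors.

### D. A nonresonant toric code

Fix $\xi$. Color the toric code stabilizers $S_i$ with integers $p(i)\ge0$ from a bounded range, so that no color repeats within a ball of radius $R$. Let $H=-\gamma\sum_i2^{p(i)}S_i$.

A nonempty signed sum of distinct powers of two is a nonzero integer, so $H$ satisfies the nonresonance condition of Statement 6. Therefore every sufficiently weak perturbation that is FMBL with length $\xi$ has LIOMs $US_iU^\dagger$. Here the form postulated in Ref. [8] is derived, with a dressing whose tails are stretched exponentials.

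## V. Conclusion and Outlook

The equality of topological order across an FMBL spectrum follows from three properties of the LIOMs: they commute, they are localized, and they are locally complete. No reference stabilizer model or flipping operators are needed, and the relating unitary is exact, with a scale independent of system size. Because the result covers every locally complete set, it also yields obstructions that an ansatz cannot, such as the divisibility condition on the topological degeneracy.

Our results take the existence of LIOMs as their hypothesis, so they do not decide whether localization is stable for $d>1$. We have treated spins only. Statement 6 excludes short-range resonances, which independent random couplings produce at a small nonzero density. The argument of Ref. [8] for robustness in their presence thus remains heuristic.

It is also open whether every locally complete set is equivalent to a dressed qudit stabilizer set. A local version of the divisibility condition, which would apply on a sphere, is another natural next step.
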